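# On Testing Consistency with Two and Three Threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistency testing asks whether the reads and writes observed by a set of threads are allowed by a memory model. We determine how many threads make this problem hard for five standard models: sequential consistency (SC), total store order (TSO), release/acquire (RA), and its strong and weak variants (SRA and WRA). We consider two settings: (1) the number of memory locations is arbitrary, and (2) it is fixed.

In the first setting, Gibbons and Korach proved that testing SC is NP-complete with three threads. We show that *two* threads and two values suffice, for every model between SC and RA. For WRA, in contrast, two threads can be tested in linear time.

In the second setting, the release/acquire models were known to be NP-complete for a sufficiently large constant number of threads. We show that the threshold is *three*. They are NP-complete with three threads, thirteen locations and two values, and polynomial with two threads and any fixed number of locations.

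## 1 Introduction

A memory model specifies which values the reads of a concurrent program may return. The basic algorithmic question about such a model is *consistency testing*: given the sequence of reads and writes of each thread, with their values, does the model allow them? The question arises in the validation of processors and replicated stores, and as a subroutine of stateless model checkers [1, 7].

The problem is NP-complete in general, so it is natural to restrict the number of threads. Gibbons and Korach [7] showed in the 1990s that testing SC is already NP-complete for three threads. To our knowledge, the case of two threads has remained unresolved. Three is the bound quoted in current work [9, 13], and [13] contrasts it with message passing, where two threads suffice for hardness.

A wider gap appears when the number of locations is also fixed. Testing SC or TSO is then polynomial for every fixed number of threads [1, 5]. Chakraborty, Krishna, Mathur and Pavlogiannis [5] discovered that SRA, RA and WRA remain NP-complete with constantly many threads, locations and values. Their result does not locate the number of threads at which hardness begins.

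We close both gaps. First, we prove that two-thread testing is NP-hard for every model between SC and RA. The reduction combines two features. Agreement on the order of writes to one location lets two threads make a Boolean choice, and causality lets them check clauses against these choices. Neither feature is enough alone. Testing per-location coherence is polynomial for a fixed number of threads [5], and we test WRA, which imposes only causality, in linear time for two threads.

Second, we fix the number of locations. With two threads, an RA or SRA execution can be described by a few monotone functions, which can be guessed in a single scan. With three threads, one thread can lag arbitrarily far behind another while passing information to the third. We use this lag to carry an unbounded bit vector around a ring of threads, and check one constraint on the vector at a time.

All our arguments are phrased in terms of a few *bad patterns*, in the manner of [3]. Each gadget is built so that a wrong choice completes one of these patterns.

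In summary, we prove:

- NP-completeness of SC, TSO, SRA and RA for two threads and two values (Section 4).
- For two threads, a linear-time algorithm for WRA, and a polynomial-time algorithm for RA and SRA on a fixed number of locations (Section 5).
- NP-completeness of SRA, RA and WRA for three threads, thirteen locations and two values (Section 6).

| Model | 2 threads, fixed locations | 2 threads, arbitrary locations | 3 threads, fixed locations (at least 13) |
|---|---|---|---|
| SC, TSO | P [1, 5] | **NP-complete** | P [1, 5] |
| SRA, RA | **P** | **NP-complete** | **NP-complete** |
| WRA | **linear** | **linear** | **NP-complete** |

*Table 1. Complexity of consistency testing. Bold entries are proved here.*

## 2 Notations

An *event* is an occurrence of a write $W(x,v)$ or a read $R(x,v)$, where $x$ is a location and $v$ a value. A *history* is a finite family of *threads*, each a finite sequence of events. The *program order* $\mathsf{po}$ is the union of the strict orders of these sequences. We denote the number of events by $N$.

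An *explanation* of a history consists of two relations:

- The *reads-from* relation $\mathsf{rf}$ gives each read one write with the same location and value, called its *source*.
- The *modification order* $\mathsf{mo}$ is a union of strict total orders, one on the writes to each location.

The *happens-before* relation is $\mathsf{hb}=(\mathsf{po}\cup\mathsf{rf})^+$.

As in [5, 7], locations have no initial value. This is only a convention. Initial values can be written by one thread, followed by a flag that the other threads read first. Our reductions also work in the presence of an initial value, by using two other values in place of 0 and 1.

## 3 Consistency Models

A *model* is a set of histories. A history is SC if its threads have an interleaving in which every read returns the value of the last preceding write to its location. The release/acquire models are defined by the bad patterns of Table 2.

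| Pattern | Description |
|---|---|
| Cycle | $\mathsf{hb}$ has a cycle |
| Hidden | $w\ \mathsf{rf}\ r$ and $w\ \mathsf{hb}\ w'\ \mathsf{hb}\ r$ |
| Swap | $w\ \mathsf{po}\ r$, $\ w'\ \mathsf{po}\ r'$, $\ w'\ \mathsf{rf}\ r$ and $w\ \mathsf{rf}\ r'$ |
| Inversion | $w\ \mathsf{hb}\ w'$ and $w'\ \mathsf{mo}\ w$ |
| Stale | $w\ \mathsf{rf}\ r$ and $w\ \mathsf{mo}\ w'\ \mathsf{hb}\ r$ |
| StrongCycle | $\mathsf{hb}\cup\mathsf{mo}$ has a cycle |

*Table 2. Bad patterns. Here $w\ne w'$ are writes to one location and $r,r'$ are reads.*

**Definition 1.** An explanation is

- WRA if it avoids Cycle and Hidden,
- WRA⁺ if it avoids Cycle, Hidden and Swap,
- RA if it avoids Cycle, Inversion and Stale,
- SRA if it avoids StrongCycle and Stale.

A history belongs to one of these models if it has an explanation of that kind.

The definitions of WRA, RA and SRA are standard [5, 11]. The model WRA⁺ is auxiliary. When $w\ \mathsf{hb}\ w'\ \mathsf{hb}\ r$ on one location, we say that $w'$ *hides* $w$ from $r$.

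**Example 1** ([3]). The history with threads $W(x,0)\,R(x,1)$ and $W(x,1)\,R(x,0)$ is WRA. It is not WRA⁺, because its only reads-from relation contains Swap: the threads disagree on which write came last.

**Lemma 1.** Every SRA explanation is RA, and every RA explanation is WRA⁺.

*Proof.* Cycle and Inversion are instances of StrongCycle. In an RA explanation, the absence of Stale means:

> (1) If $r$ reads from $w$, then every other write to that location which happens before $r$ is $\mathsf{mo}$-before $w$.

By (1), Hidden would give an Inversion, and Swap would give both $w\ \mathsf{mo}\ w'$ and $w'\ \mathsf{mo}\ w$. ∎

About TSO we only use that SC ⊆ TSO ⊆ SRA [5, 12] and that testing it is in NP [6]. Thus

$$\mathrm{SC}\subseteq\mathrm{TSO}\subseteq\mathrm{SRA}\subseteq\mathrm{RA}\subseteq\mathrm{WRA}^+\subseteq\mathrm{WRA}.$$

The other models are in NP because an interleaving or an explanation can be guessed and checked.

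## 4 Two-Thread Consistency is NP-complete

We map satisfiable formulas to SC histories and unsatisfiable formulas to histories outside WRA⁺. As in [6], one reduction then covers every model in between.

**Theorem 1.** Let $\mathrm{SC}\subseteq M\subseteq\mathrm{WRA}^+$. Testing $M$ is NP-hard for histories with two threads, values in $\{0,1\}$, and at most six accesses per location.

*Proof.* Consider a CNF formula with variables $z_1,\dots,z_n$ and $m$ clauses of three literals each. Each of the threads $P$ and $Q$ consists of one block per variable, then a barrier, then one block per clause. The blocks appear in the same order in both threads.

*Variable blocks.* There is a location $x_i$ for each variable and a location $y_o$ for each literal occurrence $o$. The block of $z_i$ is

$$
\begin{aligned}
P:&\quad W(x_i,0)\ \ R(x_i,1)\ \ S_i\ \ W(x_i,0)\\
Q:&\quad W(x_i,1)\ \ R(x_i,0)\ \ T_i\ \ W(x_i,1).
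\end{aligned}
$$

The sequences $S_i$ and $T_i$ each contain one write to $y_o$ for every occurrence $o$ of $z_i$. If $o$ is positive, $S_i$ writes 1 and $T_i$ writes 0. If $o$ is negative, $S_i$ writes 0 and $T_i$ writes 1.

*Barrier.* Thread $P$ executes $W(b,1)\,R(b',1)$ and thread $Q$ executes $W(b',1)\,R(b,1)$.

*Clause blocks.* Let $y_1,y_2,y_3$ be the locations of the three occurrences in a clause, and let $c$ be a new location. Thread $P$ executes $P_1P_2$ and thread $Q$ executes $Q_1Q_2$, where

$$
\begin{aligned}
Q_1&=W(c,1)\ W(y_1,1), & P_1&=R(y_1,1)\ W(c,0)\ W(y_2,1),\\
Q_2&=R(y_2,1)\ R(c,1)\ W(y_3,1), & P_2&=R(y_3,1)\ W(c,1).
\end{aligned}
$$

*If the formula is satisfiable, the history is SC.* We interleave block by block, following a satisfying assignment. If $z_i$ is false, execute the first write of $P$, the first write of $Q$, the rest of $P$'s block, and the rest of $Q$'s block. If $z_i$ is true, exchange the roles of $P$ and $Q$. Both reads return the required values, and afterwards $y_o$ holds 1 exactly when the literal $o$ is true.

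In the barrier, execute both writes before the reads. In a clause block, pick a true literal. Use the order $P_1Q_1Q_2P_2$ if it is the first literal, $Q_1Q_2P_1P_2$ if it is the second, and $Q_1P_1P_2Q_2$ if it is the third. The read for the chosen literal finds the value 1 left by the variable block. The reads for the other two literals follow the matching writes of the clause block. In each order, the last write to $c$ before $R(c,1)$ has value 1.

*If the history is WRA⁺, the formula is satisfiable.* Fix a WRA⁺ explanation. In the block of $z_i$, the two reads cannot both read from the other thread's first write, as this is a Swap. Set $z_i$ to true if $P$ reads from $Q$'s last write, in which case $T_i$ happens before $S_i$. Otherwise $Q$ reads from $P$'s last write, so $S_i$ happens before $T_i$, and we set $z_i$ to false.

Let $o$ be a false literal occurrence. In its variable block, $W(y_o,1)$ happens before $W(y_o,0)$. By the barrier, the latter happens before $R(y_o,1)$. To avoid Hidden, this read must therefore read from the write in the clause block.

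If all three literals of a clause were false, these three $\mathsf{rf}$ edges would give

$$W(c,1)\text{ of }Q_1\ \ \mathsf{hb}\ \ W(c,0)\ \ \mathsf{hb}\ \ R(c,1)\ \ \mathsf{hb}\ \ W(c,1)\text{ of }P_2 .$$

The read $R(c,1)$ has two possible sources. The first gives Hidden and the second gives Cycle. Hence every clause is satisfied. ∎

The history has $6n+16m+4$ events. Under the Exponential Time Hypothesis, 3SAT has no $2^{o(n+m)}$ algorithm [10], which gives the following.

**Corollary 1.** Under the Exponential Time Hypothesis, no model between SC and WRA⁺ can be tested in time $2^{o(N)}$ on two-thread histories.

## 5 Polynomial-Time Cases for Two Threads

The proof of Theorem 1 uses the pattern Swap and an unbounded number of locations. We now show that the problem becomes tractable when either is removed.

### 5.1 Weak Release/Acquire

With two threads, what an event knows about the other thread is a prefix, and so a single number. Under WRA it is always best to keep this number as small as possible.

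Let $\mathrm{pos}(e)$ be the position of $e$ in its thread. The algorithm maintains a *processed* prefix of each thread, and a number $\mathrm{view}(e)$ for each processed event.

**Definition 2.** Let $e$ be the first unprocessed event of a thread. A number $j\ge0$ is *admissible* for $e$ if the following hold.

1. It is at least the view of the predecessor of $e$, if there is one, and at most the number of processed events of the other thread.
2. If $e=R(x,v)$, let $a$ be the last write to $x$ before $e$ in its thread. Let $b$ be the last write to $x$ among the first $j$ events of the other thread. Then
   - (i) $a$ exists and writes $v$, and $\mathrm{view}(b)<\mathrm{pos}(a)$ if $b$ exists, or
   - (ii) $b$ exists and writes $v$, and $\mathrm{view}(a)<\mathrm{pos}(b)$ if $a$ exists.

As long as some first unprocessed event has an admissible number, the algorithm processes it and takes the least such number as its view. It accepts if all events get processed.

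**Theorem 2.** Whether a two-thread history is WRA can be decided in time $O(N)$, for locations numbered in $\{1,\dots,N\}$.

*Proof.* We show that the algorithm accepts if and only if the history is WRA.

($\Rightarrow$) Write $e'\lhd e$ if $e'\ \mathsf{po}\ e$, or if the events are in different threads and $\mathrm{pos}(e')\le\mathrm{view}(e)$. This relation is contained in the processing order. It is transitive, because views are nondecreasing along threads and two consecutive steps between threads lead to a later event of the starting thread.

Let each read take $a$ as its source in case (i), and $b$ otherwise. Then $\mathsf{hb}\subseteq\lhd$, which excludes Cycle. Every write to $x$ that is $\lhd$-before the read is at or before $a$ or $b$ in program order. So hiding the source $a$ would require $a\lhd b$, and hiding the source $b$ would require $b\lhd a$. Conditions (i) and (ii) exclude these.

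($\Leftarrow$) Fix a WRA explanation. Let $\mathrm{view}^*(e)$ be the number of events of the other thread that happen before $e$. We prove by induction that $\mathrm{view}\le\mathrm{view}^*$ on processed events.

Let $e$ be a first unprocessed event, let $j=\mathrm{view}^*(e)$, and suppose that at least $j$ events of the other thread are processed. We claim that $j$ is admissible. Condition 1 follows from the induction hypothesis. If $e$ is a read, its source is not hidden. It is therefore one of $a,b$, and it does not happen before the other one. So (i) or (ii) holds for $\mathrm{view}^*$, and hence for the smaller numbers $\mathrm{view}$.

If instead fewer than $j$ events of the other thread are processed, every admissible number is below $j$. In both cases, processing $e$ preserves the invariant. Moreover, the claim applies to any $\mathsf{hb}$-minimal unprocessed event, so the algorithm cannot stop early.

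For the running time, keep one candidate $j$ per thread, together with tables giving $a$ and $b$ for each location. Assigned views never change, so a candidate that fails Condition 2 is never tried again. Thus both candidates only increase, and there are $O(N)$ tests and table updates, each taking constant time. ∎

### 5.2 RA and SRA with a Fixed Number of Locations

Let the threads be $p_1\cdots p_k$ and $q_1\cdots q_\ell$. We describe an explanation by three numbers per event $p_i$. Informally, $f_i$ events of the second thread happen before $p_i$, those beyond position $h_i$ happen after it, and $g_i$ marks its place in the modification order.

**Definition 3.** A *profile* consists of integers $0\le f_i\le g_i\le h_i\le\ell$ for $1\le i\le k$. The sequences $f$ and $h$ are nondecreasing, and $g$ is nondecreasing along the writes to each location. The profile is *strong* if the whole sequence $g$ is nondecreasing.

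The *cut* of a read $p_i$ is $(i,f_i)$. The cut of a read $q_j$ is $(|\{i:h_i<j\}|,\,j)$.

For a read of $x$ with cut $(i,j)$, let $p_a$ and $q_b$ be the last writes to $x$ in $p_1\cdots p_i$ and in $q_1\cdots q_j$. If both exist, the *winner* is $q_b$ when $b>g_a$, and $p_a$ otherwise. If only one exists, it is the winner. The profile is *valid* if every read has a winner and returns its value.

**Lemma 2.** A two-thread history is RA (resp. SRA) if and only if it has a valid (resp. valid strong) profile.

*Proof.* ($\Rightarrow$) Let $f_i$ count the events $q_j$ that happen before $p_i$. Let $h_i$ count those that do not happen after $p_i$. Both sets are prefixes, both sequences are nondecreasing, and $f_i\le h_i$ since there is no Cycle.

For RA, let $g_i=\max(\{f_i\}\cup\{j:q_j\ \mathsf{mo}\ p_i\})$. The absence of Inversion gives $g_i\le h_i$ and the required monotonicity. For SRA, take a total order containing $\mathsf{hb}\cup\mathsf{mo}$, and let $g_i$ count the events $q_j$ that precede $p_i$. This gives a strong profile. In both cases, writes to a common location satisfy

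$$q_b\ \mathsf{mo}\ p_a\iff b\le g_a. \tag{2}$$

The writes within the cut of a read are exactly those that happen before it. By (2), the winner is the $\mathsf{mo}$-last of them on the location being read. By (1), this is the source.

($\Leftarrow$) Let $\lhd$ consist of $\mathsf{po}$, the pairs $(q_j,p_i)$ with $j\le f_i$, and the pairs $(p_i,q_j)$ with $j>h_i$. By monotonicity, it is closed under composition with $\mathsf{po}$. If $q_j\lhd p_i\lhd q_{j'}$, then $j\le f_i\le h_i<j'$. If $p_i\lhd q_j\lhd p_{i'}$, then $h_i<j\le h_{i'}$, so $i<i'$. Hence $\lhd$ is a strict partial order.

For each location, merge the writes of the two threads according to (2). This is possible by the monotonicity of $g$. Since $f\le g\le h$, the resulting $\mathsf{mo}$ agrees with $\lhd$. Let each read take its winner as its source, which is the $\mathsf{mo}$-last write to its location that is $\lhd$-before it. Then $\mathsf{hb}\subseteq\lhd$, and Cycle, Inversion and Stale are excluded.

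If the profile is strong, consider the interleaving that places each $p_i$ after exactly $g_i$ events of the second thread. It contains $\lhd$ and $\mathsf{mo}$, which excludes StrongCycle. ∎

**Theorem 3.** Whether a two-thread history with $d$ locations is RA (resp. SRA) can be decided in time $(N+1)^{d+O(1)}$.

*Proof.* We guess a profile from left to right. The state after step $i$ consists of $i,f_i,g_i,h_i$ and, for each location written in $p_1\cdots p_i$, the number $g_a$ of its last write $p_a$. We start with $f_0=g_0=h_0=0$.

Step $i+1$ guesses the next triple and checks the inequalities of Definition 3. It checks the reads $q_j$ with $h_i<j\le h_{i+1}$, whose cuts are $(i,j)$. It then checks $p_{i+1}$ if that is a read. A final step checks the reads $q_j$ with $j>h_k$. The state and the new triple determine every winner needed.

By Lemma 2, the problem is thus reachability in a graph with at most $(N+1)^{d+4}$ states, each having at most $(N+1)^3$ successors. ∎

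## 6 Three Threads with a Fixed Number of Locations

We give two reductions from Independent Set. The first covers the models between RA and WRA, and the second those between SRA and RA. The input is an integer $K\le n$ and a graph on $\{1,\dots,n\}$ with $m\ge1$ edges $\{u_s,v_s\}$, where $u_s<v_s$.

Both histories are sequences of *rows*, dealt cyclically to three threads. Each thread executes its rows in order. A typical row consists of $n$ *cells*, one per vertex, and we call the vertex the *column* of the cell. An explanation determines a set of columns, which is passed from row to row and tested against one edge at a time.

### 6.1 Messages

To keep the rows aligned, we use an alternating-bit encoding [2]. Each ordered pair of threads has its own location, called a *channel*, so there are six channels.

A *message* $M$ consists of a send $!M$ in one thread and a receive $?M$ in another. In both constructions, the messages $M_1,M_2,\dots$ of a channel $c$ appear in the same order in the sender and in the receiver. We encode $!M_i$ as $W(c,\,i\bmod2)$ and $?M_i$ as $R(c,\,i\bmod 2)$.

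**Lemma 3.** In a WRA explanation, each $?M$ reads from $!M$, and no later send on the same channel happens before $?M$.

*Proof.* Suppose that $?M_i$ reads from $!M_{\pi(i)}$. Parity gives $\pi(i+1)\ne\pi(i)$. If $\pi(i+1)<\pi(i)$, then $!M_{\pi(i)}$ hides the source of $?M_{i+1}$. So $\pi$ is strictly increasing. As there are equally many sends and receives, $\pi$ is the identity. The second claim is the absence of Hidden. ∎

### 6.2 Models between RA and WRA

There are rows $0,\dots,T$, where $T=5m$. For $t\ge3$, the name $x_t$ denotes one of three locations, according to $t\bmod3$. Two further locations are called $x_2$ and $y$. With the channels, this makes eleven.

Row 0 consists of $n-K$ writes $W(x_2,1)$. For $t\ge1$, cell $(t,j)$ is the following sequence, in which we name the main events:

$$
\begin{aligned}
&?A_{t-1,j}\quad \rho_{t,j}{:}\,R(x_t,1)\quad U_{t,j}\quad ?B_{t-2,j}\quad !A_{t,j}\quad !B_{t,j}\\
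&\varphi_{t,j}{:}\,W(x_{t+2},1)\quad V_{t,j}\quad \kappa_{t,j}{:}\,W(x_{t+2},0)\quad \nu_{t,j}{:}\,W(x_{t+1},1)\quad \lambda_{t,j}{:}\,W(x_{t+1},0).
\end{aligned}
$$

Message $A_{t,j}$ goes from row $t$ to row $t+1$, and $B_{t,j}$ goes from row $t$ to row $t+2$. A message is present only if both of its rows are in $\{1,\dots,T\}$. An access to $x_t$ is present only if $2\le t\le T$.

The slots $U$ and $V$ are empty, except that $U_{2,j}=W(x_2,0)$ for all $j$, and that for each edge $s$, with $t=5s$,

$$
\begin{aligned}
V_{t-2,v_s}&=W(y,1)\,W(y,0), & V_{t-1,u_s}&=W(y,1),\\
U_{t,u_s}&=W(y,0), & U_{t,v_s}&=R(y,1).
\end{aligned}
$$

Intuitively, $\rho_{t,j}$ chooses between the sources $\varphi_{t-2,j}$ and $\nu_{t-1,j}$. Choosing $\nu_{t-1,j}$ reveals $\kappa_{t-1,j}$ to the next row, which is then forced to make the same choice.

**Lemma 4.** If this history is WRA, the graph has an independent set of size $K$.

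*Proof.* Fix a WRA explanation. For $t\ge2$, say that column $j$ is *marked at $t$* if $\nu_{t-1,j}\ \mathsf{hb}\ \rho_{t,j}$.

Every $\nu$-write preceding $\nu_{t-1,j}$ in its thread is followed by its $\lambda$-write and later by $!A_{t-1,j}$. It therefore cannot be the source of $\rho_{t,j}$. The $\nu$-writes to $x_t$ all lie in this thread. Consequently, if $\rho_{t,j}$ reads from any $\nu$-write, then $j$ is marked at $t$.

*(a) At least $K$ columns are marked at 2.* If $j$ is unmarked, $\rho_{2,j}$ reads from row 0. The write $U_{2,j}$ then hides that source from all later reads $\rho_{2,j'}$. So at most $n-K$ columns are unmarked.

*(b) A column marked at $t<T$ is marked at $t+1$.* Using $A_{t,j}$, we have

$$\kappa_{t-1,j}\ \mathsf{po}\ \nu_{t-1,j}\ \mathsf{hb}\ \rho_{t,j}\ \mathsf{hb}\ \rho_{t+1,j}.$$

The $\varphi$-writes to $x_{t+1}$ all lie in the thread of row $t-1$. Those up to $\varphi_{t-1,j}$ are hidden by $\kappa_{t-1,j}$. Each later one follows a send that comes after $!B_{t-1,j}$ on the same channel. Reading from it would make that send happen before $?B_{t-1,j}$, contrary to Lemma 3. So $\rho_{t+1,j}$ reads from a $\nu$-write.

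*(c) The columns marked at 2 are independent.* Suppose that $u=u_s$ and $v=v_s$ are both marked at 2, and let $t=5s$. By (b), they are marked at $t-1$ and at $t$. We show that the read $r=U_{t,v}$ has no possible source.

- Since $u$ is marked at $t$, the write $V_{t-1,u}$ happens before $U_{t,u}$, which hides it from $r$.
- Since $v$ is marked at $t-1$, the second write of $V_{t-2,v}$ happens before $\rho_{t-1,v}$. Through $A_{t-1,v}$ it happens before $r$, so it hides the first write.
- All of a row $t'$ happens before all of every row $t''\ge t'+3$. This holds for $t''=t'+3$ by program order, and each further row begins by receiving from its predecessor. Hence the writes of earlier edges are hidden by $U_{t,u}$, and those of later edges happen after $r$. ∎

**Lemma 5.** If the graph has an independent set of size $K$, this history is RA.

The explanation is given in Appendix A. The history has $O(nm)$ events, so Lemmas 4 and 5 yield the following.

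**Theorem 4.** Let $\mathrm{RA}\subseteq M\subseteq\mathrm{WRA}$. Testing $M$ is NP-hard for histories with three threads, eleven locations and two values.

### 6.3 Models between SRA and RA

The explanation of Lemma 5 interleaves the writes of every two consecutive rows. SRA demands one order for all locations, and these interleavings are in general incompatible with it. We therefore group the rows into pairs, and store each bit in the modification order within a pair.

The rows are $L_1,F_1,\dots,L_{m+1},F_{m+1},L_{m+2}$. The rows with index $s$ form *stage* $s$. Note that $F_{s+1}$ follows $L_s$ in one thread, and $L_{s+2}$ follows $F_s$ in another.

For $1\le s\le m$, the name $x_s$ denotes one of three locations and $y_s$ one of three others, according to $s\bmod3$. A further location is called $x_{m+1}$. With the channels, this makes thirteen.

For $s\le m+1$, cell $j$ of $L_s$ is $L^1L^2$ and cell $j$ of $F_s$ is $F^1F^2F^3$, with the pieces below. Bracketed events are present only under the stated condition.

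$$
\begin{aligned}
L^1={}&\beta_{s,j}{:}\,W(x_s,0)\\[2pt]
L^2={}&!A_{s,j}\quad ?A_{s-1,j}\quad \rho_{s,j}{:}\,R(x_{s-1},1)\quad [\,?E_{s-1}\ \ R(y_{s-1},1)\,]_{j=v_{s-1}}\\
&[\,W(y_s,1)\,]_{j=u_s}\quad \beta'_{s,j}{:}\,W(x_s,0)\quad [\,!B_j\,]_{s=m+1}\\[2pt]
F^1={}&!C_{s,j}\quad \alpha_{s,j}{:}\,W(x_s,1)\\[2pt]
F^2={}&\sigma_{s,j}{:}\,R(x_s,0)\quad ?C_{s-1,j}\quad ?D_{s-1,j}\quad [\,W(y_s,0)\ \ !E_s\,]_{j=u_s}\\[2pt]
F^3={}&!D_{s,j}\quad [\,W(y_s,1)\,]_{j=v_s}\quad [\,?B_j\,]_{s=m+1}\quad \alpha'_{s,j}{:}\,W(x_s,1)
\end{aligned}
$$

The messages $A,C,D,E$ and the accesses to the $y$-locations are present only when their stage subscript is in $\{1,\dots,m\}$. The reads $\rho_{1,j}$ are omitted. The last row is

$$L_{m+2}=\big(R(x_{m+1},0)\ R(x_{m+1},1)\big)^{n+K}.$$

**Lemma 6.** If this history is RA, the graph has an independent set of size $K$.

*Proof.* Fix an RA explanation. By Lemma 1 it avoids Hidden, so Lemma 3 applies. The writes of 0 to $x_s$ all lie in one thread, and so do the writes of 1. Within each group, $\mathsf{mo}$ is the program order.

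Say that $j$ is *selected at $s$* if $\beta_{s,j}\ \mathsf{mo}\ \alpha_{s,j}$.

*(a) If $j$ is selected at $s$, then $\beta'_{s,j}\ \mathsf{hb}\ \sigma_{s,j}$.* By (1), the source of $\sigma_{s,j}$ is $\mathsf{mo}$-after $\alpha_{s,j}$, hence after $\beta_{s,j}$. It writes 0, so it is $\beta'_{s,j}$ or a later write of that thread.

*(b) If $j$ is selected at $s+1$, then $!D_{s,j}$ does not happen before $\beta'_{s+1,j}$.* Otherwise, by (a), it happens before $\sigma_{s+1,j}$ and hence before $?C_{s,j}$. This contradicts Lemma 3.

*(c) If $j$ is selected at $s+1$, it is selected at $s$.* Let $w$ be the source of $\rho_{s+1,j}$. By (b), $w$ does not follow $!D_{s,j}$ in program order. So it is $\alpha_{s,j}$ or an earlier write of 1. Message $A_{s,j}$ gives $\beta_{s,j}\ \mathsf{hb}\ \rho_{s+1,j}$. By (1) we get $\beta_{s,j}\ \mathsf{mo}\ w$, and so $\beta_{s,j}\ \mathsf{mo}\ \alpha_{s,j}$.

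*(d) The columns $u=u_s$ and $v=v_s$ are not both selected at $s+1$.* Suppose that they are. Let $w_0$ be the write $W(y_s,0)$ of $F_s$, and let $r$ be the read $R(y_s,1)$ of $L_{s+1}$. Message $E_s$ gives $w_0\ \mathsf{hb}\ r$. By (c) and (a), the write $W(y_s,1)$ of $L_s$ happens before $w_0$.

The source of $r$ lies in a row $L_{s'}$ or $F_{s'}$ with $s'\equiv s\pmod 3$. The candidates in $L_{s'}$ with $s'\le s$, and in $F_{s'}$ with $s'<s$, are hidden by $w_0$. Those in $F_{s'}$ with $s'\ge s$ follow $!D_{s,v}$ in program order. Those in $L_{s'}$ with $s'>s$ follow $?D_{s,v}$ in program order. Thus $!D_{s,v}\ \mathsf{hb}\ r\ \mathsf{po}\ \beta'_{s+1,v}$, contrary to (b).

*(e) At least $K$ columns are selected at $m+1$.* We omit the index $m+1$. By (1), the sources of the reads of $L_{m+2}$ are strictly increasing in $\mathsf{mo}$. They therefore include $n+K$ of the $2n$ writes $\beta_j,\beta'_j$, so both writes occur for at least $K$ columns.

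For such a column, there is a write $w$ of 1 with $\beta_j\ \mathsf{mo}\ w\ \mathsf{mo}\ \beta'_j$. Message $B_j$ gives $\beta'_j\ \mathsf{mo}\ \alpha'_j$. So $w$ is $\alpha_j$ or an earlier write of 1, and $j$ is selected.

By (c) and (d), the columns selected at $m+1$ are independent. ∎

**Lemma 7.** If the graph has an independent set of size $K$, this history is SRA.

The explanation is given in Appendix B. Lemmas 6 and 7 give the remaining entry of Table 1.

**Theorem 5.** Let $\mathrm{SRA}\subseteq M\subseteq\mathrm{RA}$. Testing $M$ is NP-hard for histories with three threads, thirteen locations and two values.

## 7 Related Work

Gibbons and Korach [7] proved that testing SC is NP-complete with three threads, and also with two locations and arbitrarily many threads. Cantin et al. [4] lowered the number of locations to one. Theorem 1 is the corresponding step for threads. Furbach et al. [6] developed reductions that cover a whole range of models, a format that all our hardness results follow.

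Chakraborty et al. [5] is the closest work to Section 6. They proved NP-hardness for all models between SRA and WRA with boundedly many threads, locations and values, and treated several other models too. Copying a vector of choices from phase to phase, and checking one constraint per phase, is their idea. Their gadgets use auxiliary threads; the reduction for the Relaxed-Acyclic model, for instance, has 23 threads. Our gadgets rotate the roles among three threads, and Theorems 2 and 3 show that this number is optimal unless P = NP.

Bouajjani et al. [3] characterized variants of causal consistency by bad patterns when each value is written once per location, which fixes $\mathsf{rf}$. Cycle and Hidden are their patterns CyclicCO and WriteCORead, and Swap is a special case of their CyclicCF. Their causal consistency and causal convergence correspond to WRA and SRA [11]. For a given $\mathsf{rf}$, Tunç et al. [14] provide efficient algorithms for the release/acquire models.

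Govind et al. [8] showed that these models can be tested in polynomial time when each location has one writing thread, and are NP-hard with two writers per location. Their algorithm computes a least reads-from relation. Theorem 2 rests on a similar minimality argument, applied to views so that both threads may write to every location. The scan in Theorem 3 is a frontier search in the tradition of [1, 7].

## 8 Conclusion

We have determined the number of threads at which consistency testing becomes NP-hard for five standard models. With arbitrarily many locations, it is two for SC, TSO, SRA and RA, and three for WRA. With a fixed number of locations, it is three for SRA, RA and WRA, while SC and TSO are known to stay polynomial. Two values suffice in all the hardness results.

We have not tried to minimize the constants eleven and thirteen, and the least number of locations that makes three threads hard remains open. Our results also leave open the thresholds for partial store order, Relaxed-Acyclic and causal memory.

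## Appendix A. The RA Explanation

*Proof of Lemma 5.* Let $I$ be an independent set of size $K$. Assign the writes of row 0, in order, to the columns $j\notin I$, and call them $\varphi_{0,j}$. Define $\mathsf{rf}$ as follows.

- Each receive reads from its send.
- The read $\rho_{t,j}$ reads from $\nu_{t-1,j}$ if $j\in I$, and from $\varphi_{t-2,j}$ otherwise.
- For $t=5s$, the read $U_{t,v_s}$ reads from the first write of $V_{t-2,v_s}$ if $v_s\notin I$, and from $V_{t-1,u_s}$ otherwise.

Every $\mathsf{rf}$ edge increases the row and does not decrease the column. So there is no Cycle, and rows never decrease along $\mathsf{hb}$. A $\mathsf{po}$ edge between different rows advances by at least three rows, which gives:

> (∗) Along a $(\mathsf{po}\cup\mathsf{rf})$-path that advances by at most two rows, the column never decreases.

We define $\mathsf{mo}$ and exclude Inversion and Stale for each kind of location.

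*Channels.* Let $\mathsf{mo}$ be the program order, so that there is no Inversion. A send later than $!M$ lies either in a row beyond that of $?M$, or in a larger column of the row of $!M$. It does not happen before $?M$, in the second case by (∗).

*The $x$-locations.* A write that the construction lists as $W(x_t,\cdot)$ has *index* $t$. It lies in row $t-2$ or $t-1$, or in row 2 if it is some $U_{2,j}$. Order the writes to a location lexicographically by index, column, row and position. Writes of larger index lie in strictly later rows, and (∗) applies to writes of equal index. So there is no Inversion.

Suppose that $w'$ is $\mathsf{mo}$-after the source of $\rho_{t,j}$ and happens before $\rho_{t,j}$. Writes of larger index lie beyond row $t$, so $w'$ has index $t$. By (∗), it has column $j$, and the path to $\rho_{t,j}$ stays in that column. It is not $U_{2,j}$, which follows $\rho_{2,j}$.

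If $j\in I$, this leaves $w'=\lambda_{t-1,j}$. If $j\notin I$, it leaves $\kappa_{t-2,j}$, $\nu_{t-1,j}$ and $\lambda_{t-1,j}$. The path must leave the cell of $w'$ by an $\mathsf{rf}$ edge starting at or after $w'$. But $\kappa$- and $\lambda$-writes are never read, and $\nu$-writes are read only in columns of $I$. So there is no such path.

*The location $y$.* Order the writes of different edges by $s$, which agrees with the order of their rows. Fix an edge, with $t=5s$, $u=u_s$ and $v=v_s$. Let $a,a'$ be the writes of $V_{t-2,v}$, and let $b=V_{t-1,u}$, $b'=U_{t,u}$ and $r=U_{t,v}$. The writes of later edges lie beyond row $t$ and do not happen before $r$.

No event of $\{a,a'\}$ is $\mathsf{hb}$-related to an event of $\{b,b'\}$. One direction is excluded by the rows, and the other by (∗).

- If $v\notin I$, use the order $b,b',a,a'$, which has no Inversion. The source of $r$ is $a$. A path from $a'$ to $r$ would stay in column $v$, but no write from $a'$ onward in its cell is read. So Stale is excluded.
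- If $v\in I$, then $u\notin I$. Use the order $a,a',b',b$. The source $b$ is last, so Stale is excluded. A path from $b$ to $b'$ would stay in column $u$. But $b$ is read only in column $v$, and the later writes of its cell are not read. So there is no Inversion. ∎

## Appendix B. The SRA Explanation

*Proof of Lemma 7.* Let $I$ be an independent set of size $K$. Define a total order $\prec$ on the events, stage by stage, ending with $L_{m+2}$ in program order. Within each earlier stage, proceed column by column, ordering the pieces as

$$L^1F^1L^2F^2F^3\quad\text{if } j\in I,\qquad\qquad F^1L^1F^2L^2F^3\quad\text{if } j\notin I.$$

Let $\mathsf{mo}$ be $\prec$ on the writes to each location. Define $\mathsf{rf}$ as follows.

- Each receive reads from its send.
- If $j\in I$, then $\sigma_{s,j}$ reads from $\beta'_{s,j}$ and $\rho_{s+1,j}$ reads from $\alpha_{s,j}$.
- If $j\notin I$, then $\sigma_{s,j}$ reads from $\beta_{s,j}$ and $\rho_{s+1,j}$ reads from $\alpha'_{s,j}$.
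- The read $R(y_s,1)$ of $L_{s+1}$ reads from the write $W(y_s,1)$ of $F_s$ if $v_s\notin I$, and from that of $L_s$ otherwise.
- The row $L_{m+2}$ goes through the columns of stage $m+1$. It reads from $\beta,\alpha,\beta',\alpha'$ in the columns of $I$, and from $\beta',\alpha'$ in the others. These are $2(n+K)$ sources with alternating values.

The order $\prec$ contains $\mathsf{po}$, $\mathsf{rf}$ and $\mathsf{mo}$, so there is no StrongCycle.

To exclude Stale, suppose that $w\ \mathsf{rf}\ r$ and $w\prec w'\ \mathsf{hb}\ r$, where $w'$ writes to the same location. If $r$ is $\sigma_{s,j}$, $?B_j$ or $?E_s$, then $w$ is the $\prec$-last write to its location before $r$, a contradiction.

Every other read lies in some stage $s+1$ and has its source in stage $s$. We use two properties of the edges:

- Within a stage, no edge leads from the $F$-row to the $L$-row.
- Outside $L_{m+2}$, the source of a read is never in a larger column than the read.

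Stage $s+1$ can write to the location of $r$ only when $r$ is some $?A_{s,j}$. Those writes are sends of $F_{s+1}$, which do not happen before $r$. So $w'$ lies in stage $s$.

*Case 1: $r$ is in $L_{s+1}$.* The thread of this row has no row in stage $s$. The path from $w'$ therefore enters stage $s+1$ by an $\mathsf{rf}$ edge into a read $r'$ of $L_{s+1}$, at or before $r$. Writing $w''$ for the source of $r'$, we have $w\prec w'\preceq w''$.

- If $s=m+1$, the sources of the row are $\prec$-increasing. So $w''\preceq w$, a contradiction.
- If $r$ is $?A_{s,j}$, then $w'$ is in a column beyond $j$, while $w''$ is not.
- If $r=\rho_{s+1,j}$, the only possibility for $w''\succ w$ is $!A_{s,j}$, with $j\in I$. But this send immediately follows $w=\alpha_{s,j}$ in $\prec$, which leaves no room for $w'$.
- Let $r=R(y_s,1)$. If $v_s\notin I$, then $w$ is the last write to $y_s$ in stage $s$. If $v_s\in I$, then $u_s\notin I$, so the write $W(y_s,0)$ of $F_s$ precedes $w$. Hence $w'$ is the write in piece $F^3$ of column $v_s$. But $w''$ is $!A_{s,v_s}$, or $\alpha_{s,v_s}$, or an event of an earlier column. All of these precede $w'$.

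*Case 2: $r$ is $?C_{s,j}$ or $?D_{s,j}$.* Then $w'$ is a send of $F_s$. The path leaves $F_s$ by an $\mathsf{rf}$ edge, from an event at or after $w'$ to a read $r'\preceq r$ of stage $s+1$. This edge starts in a column at most $j$.

The only possibility is that $r$ is $?C_{s,j}$, that $w'$ is $!D_{s,j}$, and that the edge starts in piece $F^3$ of column $j$. If $j\in I$, the only read from this piece is $?D_{s,j}$, which follows $r$. If $j\notin I$, any other such read lies in piece $L^2$ of column $j$ in stage $s+1$. In $\prec$, that piece follows the piece $F^2$ containing $r$. In both cases $r\prec r'$, a contradiction. ∎
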